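\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A counting proof of the degree formula]{A counting proof of the degree formula for ergodic lifts under finite-to-one factor maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:(X,T)\to(Y,S)$ be a factor map of topological dynamical systems, and let $\nu$ be an ergodic measure on $Y$ for which almost every fiber has $d<\infty$ points. A theorem of Yoo says that $\nu$ has exactly $d$ ergodic lifts when they are counted with multiplicity. We give a short proof that works inside $X$ and needs no joinings, no ergodic decomposition and no analytic sets. An invariant set has a constant number of points in almost every fiber, and an invariant subset for which this number is positive and least carries an ergodic lift. The same observation yields Yoo's degree joinings and the equivalence of all his descriptions of multiplicity.
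\end{abstract}

\maketitle

\section{Introduction}

A finite-to-one factor code between irreducible sofic shifts has a degree, which is the size of a typical fiber. It is folklore that the degree bounds the number of ergodic measures lying over a fully supported ergodic measure. The bound is often not attained, since one ergodic measure can occupy several points of a fiber.

Yoo turned the bound into an equality, first for factor codes \cite{Yoo15} and then for arbitrary factor maps $\pi:X\to Y$ of topological dynamical systems \cite{Yoo}. If $\nu$ is ergodic and $\nu$-almost every fiber has $d<\infty$ points, then
\begin{equation}\label{eq:main}
  d=\sum_{\mu} m(\mu),
\end{equation}
where the sum is over the ergodic lifts of $\nu$ and the multiplicities $m(\mu)$ are positive integers. He defines $m(\mu)$ as the number of margins equal to $\mu$ in a \emph{degree joining}, which is an ergodic lift of $\nu$ to the space of ordered fibers. He then proves that $m(\mu)$ is also the number of $\mu$-generic points in a typical fiber, and the number of atoms in a typical conditional measure of $\mu$. These identifications give \eqref{eq:main} its content, and we regard them as part of the theorem.

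The proof in \cite{Yoo} has several stages. A canonical lift of $\nu$ is built using the universal measurability of analytic sets. A degree joining is found among the ergodic components of its $d$-fold relatively independent self-joining. A second relatively independent joining and a second ergodic decomposition show that degree joinings are universal, hence unique up to permutation. The conclusions are then carried back to $X$.

In this paper we replace these stages by one counting lemma. The following special case, an instance of \cite[Example 6.3]{Yoo}, shows the idea.

\begin{example}
Let $\nu$ be the point mass at a fixed point with $d$ preimages. Then $T$ permutes the preimages, the ergodic lifts are the uniform measures on the cycles, and \eqref{eq:main} says that the cycle lengths add up to $d$. One way to see this is to note that every nonempty invariant set contains a cycle, namely a nonempty invariant subset of least size. Hence nothing remains once all cycles are removed.
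\end{example}

In general we take the size of an invariant set to be the number of points it has in almost every fiber, and we use the sets of generic points in place of the cycles. The argument of the example then goes through. Apart from basic measure theory, it uses only Birkhoff's ergodic theorem.

The ingredients have precedents. The measure $\kappa$ below is $d$ times the canonical lift of \cite{Yoo}. Lifting by averaging over finite fibers was used earlier, for instance by Sarig \cite[Proposition 13.2]{Sarig}; see also \cite{Ciesla}. The closest argument to our Lemma~\ref{lem:count} that we know is that of Galli and Lenci \cite[Theorem 2.3]{GL}, who study a fixed product measure for a skew product with countable fibers over an exact base. They obtain atoms from a lower bound on the measure of tail sets, and they observe that an ergodic component has a constant number of points per fiber. The inequality $\sum m(\mu)\le d$ is essentially the folklore bound; compare \cite[Lemma 3.6]{HLSY}. Liu \cite{Liu} has a formula resembling \eqref{eq:main} over maximal equicontinuous factors, in which the degree is defined through conditional measures instead of actual fibers. One could also approach \eqref{eq:main} by enumerating the fibers measurably and using the Mackey group of the resulting permutation cocycle \cite{Zimmer}; we need neither step. Our contribution is to show that the whole multiplicity theory of \cite{Yoo}, including degree joinings, follows directly from Lemma~\ref{lem:count}. No result of the papers just cited is assumed.

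Section~\ref{sec:back} sets up notation. Section~\ref{sec:count} contains the counting lemma. In Section~\ref{sec:mult} we prove \eqref{eq:main} and describe the conditional measures of the lifts. In Section~\ref{sec:join} we obtain degree joinings and check that our multiplicity is the one defined by Yoo. Statement numbers for \cite{Yoo} refer to the arXiv version.

\section{Background}\label{sec:back}

A \emph{topological dynamical system} $(X,T)$ consists of a compact metric space and a homeomorphism of it. A \emph{factor map} $\pi:(X,T)\to(Y,S)$ is a continuous surjection with $\pi T=S\pi$. All measures are finite Borel measures, and $\pi\rho$ denotes the image of a measure $\rho$. A set $A\subset X$ is \emph{invariant} if $T^{-1}A=A$. An \emph{ergodic measure} is an invariant probability measure that gives each invariant Borel set measure $0$ or $1$. A set \emph{carries} a measure if its complement is null.

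Following \cite{Yoo}, we call $(X,Y,\pi,\nu)$ a \emph{factor quadruple} when $\pi$ is a factor map and $\nu$ is an ergodic measure on $Y$. A \emph{lift} of $\nu$ is an invariant probability measure $\rho$ on $X$ with $\pi\rho=\nu$. We write $E_\nu$ for the set of ergodic lifts.

For an ergodic measure $\mu$ on $X$, let $G_\mu$ be the set of \emph{$\mu$-generic} points, that is, of those $x$ for which
\[
  \frac1n\sum_{j=1}^{n}\varphi(T^jx)\longrightarrow\int\varphi\,d\mu
  \qquad\text{for all }\varphi\in C(X).
\]
The sets $G_\mu$ are invariant, and they are disjoint for distinct $\mu$. It is enough to test a countable dense set of functions $\varphi$, so $G_\mu$ is Borel, and $\mu(G_\mu)=1$ by Birkhoff's theorem. Thus for ergodic $\mu$ and $\mu'$,
\begin{equation}\label{eq:generic}
  \mu'(G_\mu)=\begin{cases}1&\text{if }\mu'=\mu,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\section{Degree and counting measure}\label{sec:count}

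This section introduces a measure that counts points in fibers and proves the lemma on which the rest depends. Given a factor quadruple $(X,Y,\pi,\nu)$ and a set $A\subset X$, put
\[
  N_A(y)=|A\cap\pi^{-1}(y)|\in\{0,1,2,\dots,\infty\}.
\]
Since $T$ maps $\pi^{-1}(y)$ bijectively onto $\pi^{-1}(Sy)$, we have
\begin{equation}\label{eq:equiv}
  N_{T^{-1}A}=N_A\circ S.
\end{equation}
We first settle measurability.

\begin{lemma}\label{lem:meas}
The function $N_X$ is Borel. For every Borel set $A\subset X$, the function $N_A$ is Borel on $Y_0=\{N_X<\infty\}$.
\end{lemma}

\begin{proof}
Let $K\subset X$ be closed and let $k,r$ be positive integers. The $k$-tuples of points of $K$ that lie in a common fiber and have pairwise distances at least $1/r$ form a compact set. Its image in $Y$ is compact, and the union of these images over $r$ is $\{N_K\ge k\}$. So $N_K$ is Borel, and in particular $N_X$ is.

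The family of Borel sets $A$ for which $N_A$ is Borel on $Y_0$ therefore contains the closed sets. It is stable under countable disjoint unions, and also under complements because $N_{X\setminus A}=N_X-N_A$ on $Y_0$. By Dynkin's lemma it contains every Borel set.
\end{proof}

By \eqref{eq:equiv} and ergodicity, $N_X$ is $\nu$-a.e.\ equal to a constant $d\ge1$, the \emph{degree} of the quadruple. When $d<\infty$, we define the \emph{counting measure} of the quadruple by
\[
  \kappa(A)=\int N_A\,d\nu\qquad(A\subset X\text{ Borel}).
\]
It is countably additive by monotone convergence, it is invariant by \eqref{eq:equiv}, and $\kappa(X)=d$.

\begin{lemma}\label{lem:count}
Consider a factor quadruple $(X,Y,\pi,\nu)$ of finite degree and a Borel set $A\subset X$.
\begin{enumerate}
\item Every lift $\rho$ of $\nu$ satisfies $\rho(A)\le\kappa(A)$.
\item If $A$ is invariant, then $N_A(y)=\kappa(A)$ for $\nu$-a.e.\ $y$. In particular, $\kappa(A)$ is an integer.
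\item If $A$ is invariant and $\kappa(A)>0$, then $A$ carries an ergodic lift of $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate the inequality $1_A\le N_A\circ\pi$ with respect to $\rho$.

(2) By \eqref{eq:equiv}, $N_A$ is $S$-invariant. As $\nu$ is ergodic, $N_A$ is a.e.\ equal to its integral.

(3) By (2), among the invariant Borel subsets of $A$ of positive $\kappa$-measure there is one, say $B$, of least measure. The invariant probability measure $\mu=\kappa(\,\cdot\cap B)/\kappa(B)$ is carried by $A$. It is ergodic, because minimality forces $\kappa(D\cap B)\in\{0,\kappa(B)\}$ for every invariant Borel set $D$. It is a lift, because for Borel $C\subset Y$ part (2) gives
\[
  \kappa(\pi^{-1}C\cap B)=\int_C N_B\,d\nu=\kappa(B)\,\nu(C).\qedhere
\]
\end{proof}

The last computation with $B=X$ shows that $\kappa/d$ is a lift of $\nu$. By construction its conditional measures are uniform on the fibers, so it is the \emph{canonical lift} of \cite[Theorem 3.3]{Yoo}.

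\section{Multiplicity and the degree formula}\label{sec:mult}

We now prove \eqref{eq:main}. As the definition of multiplicity we take what is a characterization in \cite{Yoo}. Theorem~\ref{thm:margins} will show that it agrees with the original definition.

\begin{definition}
For a factor quadruple of finite degree, the \emph{multiplicity} of $\mu\in E_\nu$ is $m(\mu)=\kappa(G_\mu)$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorems 5.3 and 5.4]{Yoo}}]\label{thm:main}
If the factor quadruple $(X,Y,\pi,\nu)$ has degree $d<\infty$, then the multiplicities are positive integers and
\[
  d=\sum_{\mu\in E_\nu}m(\mu).
\]
For $\nu$-a.e.\ $y$, the fiber $\pi^{-1}(y)$ contains exactly $m(\mu)$ generic points of each $\mu\in E_\nu$, and no other points.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}(1) and (2), $m(\mu)$ is an integer and $m(\mu)\ge\mu(G_\mu)=1$. The sets $G_\mu$ are disjoint and $\kappa(X)=d$, so $E_\nu$ is finite. Hence $R=X\setminus\bigcup_{\mu\in E_\nu}G_\mu$ is an invariant Borel set. It carries no ergodic lift, so $\kappa(R)=0$ by Lemma~\ref{lem:count}(3). This proves the formula. The statement about fibers is Lemma~\ref{lem:count}(2) for the sets $G_\mu$ and $R$.
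\end{proof}

Each ergodic lift can be recovered by restricting $\kappa$ to its generic points. This step follows the proof of \cite[Theorem 5.5]{Yoo}.

\begin{corollary}[cf.\ {\cite[Theorems 5.5 and 5.7]{Yoo}}]\label{cor:structure}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item Every lift of $\nu$ is a convex combination of the ergodic lifts. For the canonical lift, the weight of $\mu$ is $m(\mu)/d$.
\item For $\mu\in E_\nu$ and $\nu$-a.e.\ $y$, the conditional measure $\mu_y$ is uniform on the $m(\mu)$ points of $G_\mu\cap\pi^{-1}(y)$. Thus $\pi:(X,\mu)\to(Y,\nu)$ is $m(\mu)$-to-one modulo null sets.
\item For $\mu\in E_\nu$, the measure $\mu\otimes_\nu\mu=\int\mu_y\otimes\mu_y\,d\nu(y)$ gives mass $1/m(\mu)$ to the diagonal.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho$ be an invariant measure on $X$ and $\mu\in E_\nu$. For $\varphi\in C(X)$, invariance and bounded convergence give
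\[
  \int_{G_\mu}\varphi\,d\rho
  =\int_{G_\mu}\frac1n\sum_{j=1}^n\varphi\circ T^j\,d\rho
  \longrightarrow\rho(G_\mu)\int\varphi\,d\mu .
\]
So the restriction of $\rho$ to $G_\mu$ is $\rho(G_\mu)\mu$. If $\rho$ is a lift and $R$ is as in the preceding proof, then $\rho(R)\le\kappa(R)=0$. Hence $\rho=\sum_{\mu\in E_\nu}\rho(G_\mu)\mu$, which proves (1).

Taking $\rho=\kappa$ instead, we get for every Borel set $A$
\[
  \mu(A)=\frac{\kappa(A\cap G_\mu)}{m(\mu)}
  =\int\frac{|A\cap G_\mu\cap\pi^{-1}(y)|}{m(\mu)}\,d\nu(y).
\]
This exhibits the uniform measures in (2) as the disintegration of $\mu$ over $\nu$. Part (3) follows from (2).
\end{proof}

By (1), the canonical lift is ergodic exactly when it is the only lift, which is \cite[Corollary 5.8]{Yoo}.

\begin{remark}
For a finite-to-one factor code $\pi$ on an irreducible sofic shift, all doubly transitive points of $Y$ have the same number $d_\pi$ of preimages \cite[Corollary 9.1.14]{LM}. If $\nu$ is ergodic and fully supported, then almost every point is doubly transitive, by Birkhoff's theorem for $S$ and $S^{-1}$. So $d=d_\pi$, and Theorem~\ref{thm:main} contains the folklore bound $|E_\nu|\le d_\pi$.
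\end{remark}

\section{Degree joinings}\label{sec:join}

It remains to connect $m(\mu)$ with joinings, which we do by applying Lemma~\ref{lem:count} to fiber products. Throughout this section, $(X,Y,\pi,\nu)$ is a factor quadruple of degree $d<\infty$.

For $n\ge1$, let $X^n_\pi$ be the compact set of all $x=(x_1,\dots,x_n)\in X^n$ whose entries lie in one fiber, with $T$ acting on each entry. The map $\pi_n(x)=\pi(x_1)$ is a factor map from $X^n_\pi$ onto $Y$ with fibers $(\pi^{-1}(y))^n$. So $(X^n_\pi,Y,\pi_n,\nu)$ is a factor quadruple of degree $d^n$. We denote its counting measure by $\kappa_n$.

The lifts $\lambda$ of $\nu$ under $\pi_n$ are called \emph{$n$-fold relative joinings} over $\nu$. The \emph{margins} of $\lambda$ are its images $p_i\lambda$ under the coordinate projections. Let $Z_n\subset X^n_\pi$ be the open invariant set of tuples with distinct entries. A relative joining is \emph{separating} if $Z_n$ carries it. A \emph{degree joining} is a relative joining over $\nu$ that is $d$-fold, ergodic and separating \cite[Definition 4.3]{Yoo}.

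\begin{theorem}[cf.\ {\cite[Theorems 4.4 and 5.1]{Yoo}}]\label{thm:margins}
Degree joinings exist. The margins of any degree joining $\lambda$ belong to $E_\nu$, and for every $\mu\in E_\nu$,
\[
  \#\{i: p_i\lambda=\mu\}=m(\mu).
\]
\end{theorem}

\begin{proof}
A fiber with $d$ points has $d!$ orderings, so $\kappa_d(Z_d)=d!>0$. By Lemma~\ref{lem:count}(3), $Z_d$ carries an ergodic lift of $\nu$, that is, a degree joining.

Now let $\lambda$ be any degree joining. Its margins are ergodic lifts, since $p_i$ commutes with the dynamics and $\pi p_i=\pi_d$. For $\lambda$-a.e.\ $x$, the entries of $x$ list the fiber over $\pi_d(x)$ without repetition, so
\[
  \sum_{i=1}^d 1_{G_\mu}(x_i)=N_{G_\mu}(\pi_d(x)).
\]
Integrating gives $\sum_i(p_i\lambda)(G_\mu)=m(\mu)$. By \eqref{eq:generic}, the left side is the number of margins equal to $\mu$.
\end{proof}

Thus the multiplicity of \cite[Definition 5.2]{Yoo} is well defined and equals $m(\mu)$, and Theorem~\ref{thm:main} is the degree formula as stated there. One more characterization appears in \cite[Theorem 5.5]{Yoo}, and we obtain it in the same way as that paper.

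\begin{corollary}
For $\mu\in E_\nu$, the multiplicity $m(\mu)$ is the largest $n$ for which some separating $n$-fold relative joining over $\nu$ has all its margins equal to $\mu$.
\end{corollary}

\begin{proof}
For $n=m(\mu)$, keep the coordinates of a degree joining whose margin is $\mu$. Conversely, under any such $n$-fold joining almost every tuple consists of $n$ distinct points of $G_\mu$ in one fiber. Hence $N_{G_\mu}\ge n$ holds $\nu$-a.e., and $m(\mu)\ge n$.
\end{proof}

Universality and uniqueness of degree joinings were not needed above, but they come from the same count. For a map $f:\{1,\dots,n\}\to\{1,\dots,d\}$, define $p_f:X^d_\pi\to X^n_\pi$ by $p_f(x)=(x_{f(1)},\dots,x_{f(n)})$.

\begin{theorem}[cf.\ {\cite[Theorems 4.6 and 4.7]{Yoo}}]
Let $\lambda$ be a degree joining. Every ergodic $n$-fold relative joining $\lambda'$ over $\nu$ equals $p_f\lambda$ for some $f$. If $\lambda'$ is itself a degree joining, then $f$ is a permutation.
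\end{theorem}

\begin{proof}
For $\lambda$-a.e.\ $x$, the $d^n$ points $p_f(x)$ list the fiber of $\pi_n$ over $\pi_d(x)$ without repetition. Integrating as before, and then using Lemma~\ref{lem:count}(1), we get
\[
  \sum_f (p_f\lambda)(G_{\lambda'})=\kappa_n(G_{\lambda'})\ge\lambda'(G_{\lambda'})=1.
\]
Each $p_f\lambda$ is ergodic, so by \eqref{eq:generic} one of them is $\lambda'$. If $\lambda'$ is separating, then this $f$ is injective, and for $n=d$ it is a permutation.
\end{proof}

\end{document}
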